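\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ve}{\varepsilon}
\newcommand{\st}{\mathrm{st}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\slk}{\mathrm{sl}}
\newcommand{\Mod}{\mathrm{Mod}}

\begin{document}

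\title{Ribbon disks, quasipositivity, and Stein fillable branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cyclic branched covers of quasipositive transverse knots are Stein fillable. We show that the converse is false. Applying the ribbon disk method of Breen and Zupan in a double cover, we construct non-quasipositive transverse knots with $\slk=-1$ whose double branched covers bound contractible Stein domains. We also give knots, not even concordant to quasipositive knots, with transverse representatives all of whose cyclic branched covers are Stein fillable. The latter examples answer a question of Etnyre and Van Horn-Morris in every degree.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Given a transverse link $\T\subset (S^3,\xi_{\st})$ and an integer $n\geq 2$, the $n$-fold cyclic branched cover $\Sigma_n(\T)$ is a contact manifold in a natural way \cite{gonzalo}. When $\T$ is the closure of a braid $\beta$, the cover is supported by an open book whose monodromy is the lift $\Psi_n(\beta)$ of $\beta$. A positive half twist lifts to a product of right-handed Dehn twists, and therefore \cite{LP,plam06,HKP}
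\begin{equation}\label{eq:chain}
\beta \text{ is quasipositive} \ \Rightarrow\ \Psi_n(\beta) \text{ has a positive factorization} \ \Rightarrow\ \Sigma_n(\T) \text{ is Stein fillable}.
\end{equation}
Call $\T$ \emph{quasipositive} if some quasipositive braid represents its transverse isotopy class. The subject of this article is whether quasipositivity can be recovered from the cover. For the Stein condition, see the K3 list \cite{K3}:

\begin{question}\label{q:double}
If $\Sigma_2(\T)$ is Stein fillable, is $\T$ quasipositive?
\end{question}

The version for mapping classes is due to Etnyre and Van Horn-Morris \cite{EVHM}. Ito and Kawamuro \cite{IK} answered it affirmatively under additional cyclic conditions.

\begin{question}[\cite{EVHM}]\label{q:EVHM}
If $\Psi_n(\beta)$ has a positive factorization, is $\beta$ quasipositive?
\end{question}

Since \eqref{eq:chain} holds for all $n$ at once, the weakest converse one could hope for is the following.

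\begin{question}\label{q:all}
If $\Sigma_n(\T)$ is Stein fillable for every $n\geq 2$, is the topological type of $\T$ quasipositive?
\end{question}

Our first theorem concerns the slice case. A quasipositive knot with $\slk=-1$ bounds a complex disk, so its double branched cover bounds a Stein rational homology ball. Even a contractible filling turns out not to produce such a disk.

\begin{mainthm}\label{thm:contractible}
There are infinitely many topologically distinct transverse knots $\T\subset(S^3,\xi_{\st})$ with $\slk(\T)=-1$ such that $\Sigma_2(\T)$ is the contact boundary of a contractible Stein domain, but $\T$ is not slice. In particular, $\T$ is not quasipositive.
\end{mainthm}

If we give up control of the topology of the filling, we can treat all degrees simultaneously. Let $H\in B_{10}$ be the positive braid with $25$ crossings which passes the first five strands, as a parallel bundle, across the last five.

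\begin{mainthm}\label{thm:all}
Let $M\geq 89$ be odd, and let $\mathcal{K}_M$ be the transverse knot obtained by closing
\[
\beta_M := H^3\,\sigma_1^{-M}\sigma_2\sigma_3\sigma_4\in B_{10}.
\]
For every $n\geq 2$, the lift $\Psi_n(\beta_M)$ has a positive factorization and $\Sigma_n(\mathcal{K}_M)$ is Stein fillable. However, $\mathcal{K}_M$ is not smoothly concordant to any quasipositive knot.
\end{mainthm}

\begin{maincor}
Questions \ref{q:double}, \ref{q:EVHM}, and \ref{q:all} have negative answers, the second for every $n\geq 2$.
\end{maincor}

The fillings in \eqref{eq:chain} are invariant under the deck group. Both of our constructions build a filling upstairs from data which is not invariant. For Theorem \ref{thm:contractible} this data is a ribbon disk, and for Theorem \ref{thm:all} it is a commutator.

\subsection{Ribbon disks in the cover}
The starting point is the work of Breen and Zupan \cite{BZ0,BZ}. They show that if the unknots surrounding the singularities of a ribbon disk can be realized with maximal classical invariants, then contact surgery along them produces a standard manifold, from which a filling is built by attaching handles. Using convex surface theory for ribbon disks, they deduce that \emph{every} $\tb=-1$ representative of a knot bounding a star-shaped ribbon disk is Lagrangian slice.

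The freedom to prescribe the representative is what we exploit. We take a Legendrian knot $\Lambda$ preserved by a strong inversion, and a ribbon disk which need not be preserved. Surgery on $\Lambda$ is a double branched cover by a contact version of the Montesinos trick \cite{montesinos}, and the disk fills it. Sliceness of the branch set, on the other hand, is obstructed by the two \emph{quotient knots} of $\Lambda$, defined in Section \ref{sec:ribbon}. Below, $\tau$ is the Ozsv\'ath--Szab\'o invariant.

\begin{mainthm}\label{thm:criterion}
Let $\Lambda$ be a symmetric Legendrian knot with $\tb(\Lambda)=-1$ and quotient knots $Q_1,Q_2$. Suppose that $\Lambda$ bounds a star-shaped ribbon disk or, more generally, that contact $(+1)$-surgery on $\Lambda$ is Stein fillable. Then there are transverse knots $\T_k\subset(S^3,\xi_{\st})$, $k\geq 0$, with the following properties.
\begin{enumerate}
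\item We have $\slk(\T_k)=-1$, and $\Sigma_2(\T_k)$ bounds a contractible Stein domain.
\item If $\tau(Q_1)+\tau(Q_2)<0$, then the $\T_k$ have distinct Alexander polynomials, and $\T_k$ is not slice for large $k$.
\end{enumerate}
\end{mainthm}

For the knot used to prove Theorem \ref{thm:contractible}, the required unknot is visible in the front. We run the surgery argument of \cite[\S5]{BZ} directly, so that the proof rests only on published results. That argument is closely related to the description of Lagrangian disks by Conway, Etnyre, and Tosun \cite{CET}. Strongly invertible Legendrians were introduced by Collari and Lisca \cite{CL}. In the smooth category, the gap between sliceness and equivariant sliceness is well known; see \cite{BI,DMS}.

\subsection{Commutators}
Baykur and Van Horn-Morris \cite{BVHM} constructed arbitrarily large Stein fillings from long products of Dehn twists with bounded commutator length. Dalyan, Korkmaz, and Pamuk \cite{DKP} and Baykur, Monden, and Van Horn-Morris \cite{BMVHM} used a positive mapping class, all of whose powers are commutators, to produce arbitrarily long positive factorizations. We borrow this mapping class. For $n=2$ alone, negative answers to Questions \ref{q:double} and \ref{q:EVHM} can be extracted quickly from their identity (Remark \ref{rem:five}), although we have not seen this observed. The difficulty in Theorem \ref{thm:all} is that one braid must work while the genus of the page grows with $n$. We overcome it with a form of the classical displacement trick, as in \cite{BIP}.

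\subsection{Organization}
Section \ref{sec:background} fixes conventions and states the results we quote. In Section \ref{sec:bands} we relate band moves on transverse links to contact surgery in the double cover. Section \ref{sec:ribbon} proves Theorems \ref{thm:criterion} and \ref{thm:contractible}. Section \ref{sec:all}, which is independent of the two preceding sections, proves Theorem \ref{thm:all}.

\subsection{Statement on AI use}
This article was written by a large language model.

\section{Background}\label{sec:background}

\subsection{Legendrian and transverse knots}
We draw fronts in $(\R^3,\ker(dz-y\,dx))$. At a crossing, the strand of smaller slope is in front. A crossing of an oriented front is positive exactly when its strands point in the same horizontal direction.

The closure of an $s$-braid with exponent sum $e$ is a transverse link with $\slk=e-s$. For a $2$-component transverse link,
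\begin{equation}\label{eq:sl-link}
\slk(\Lk_1\cup\Lk_2)=\slk(\Lk_1)+\slk(\Lk_2)+2\,\mathrm{lk}(\Lk_1,\Lk_2).
\end{equation}
A quasipositive transverse knot bounds a surface in $B^4$ with $\chi=-\slk$ \cite{rudolph}. In particular, it is slice when $\slk=-1$.

The concordance invariant $\tau$ changes sign under mirroring. We use the following properties.

\begin{theorem}[\cite{plam04,livingston}]\label{thm:tau}
Every transverse knot satisfies $\slk\leq 2\tau-1$. A quasipositive knot has $\tau=g_4\geq 0$. A knot with a diagram having $c$ crossings, all negative, and $s$ Seifert circles has $\tau=-\tfrac12(c-s+1)\leq 0$.
\end{theorem}

\subsection{Contact surgery}
Consider a solid torus with convex boundary and two dividing curves, each meeting a meridian once. It has a unique tight contact structure with the given characteristic foliation \cite{kanda,honda}. Contact $(\pm1)$-surgery on a Legendrian knot $\Lambda$ replaces a standard neighborhood of $\Lambda$ by such a solid torus, with meridian of slope $\pm1$ relative to the contact framing. We will use these standard facts.
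\begin{itemize}
\item Contact $(-1)$-surgery on the boundary of a Stein domain is realized by attaching a Stein $2$-handle \cite{eliashbergStein}.
\item Contact $(+1)$-surgery on $\Lambda$ is undone by contact $(-1)$-surgery on a Legendrian pushoff of $\Lambda$. Contact $(+1)$-surgery on the standard unknot in a Darboux ball adds a summand $(S^1\times S^2,\xi_{\st})$ \cite{DGS}.
\item In a tight contact manifold, a Legendrian unknot with $\tb=-1$ is standard \cite{EF}.
\item A Stein filling of $(S^3,\xi_{\st})$ is diffeomorphic to $B^4$ \cite{gromov,eliashbergFilling}.
\end{itemize}

A ribbon disk is \emph{star-shaped} \cite{BZ} if, in the abstract disk, each properly embedded singular arc cuts off a subdisk containing exactly one interior singular arc.

\begin{theorem}[\cite{BZ,BRW,CET}]\label{thm:star}
If $\Lambda\subset(S^3,\xi_{\st})$ has $\tb(\Lambda)=-1$ and bounds a star-shaped ribbon disk, then contact $(+1)$-surgery on $\Lambda$ is Stein fillable.
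\end{theorem}

Indeed, $\Lambda$ bounds a Lagrangian disk by \cite{BZ}, which may be taken to be regular by \cite{BRW}, and then \cite[Theorem 1.1]{CET} applies. Theorem \ref{thm:star} is needed only for the star-shaped clause of Theorem \ref{thm:criterion}.

\subsection{Branched covers and positive factorizations}
Near a transverse link $\T$ there are cylindrical coordinates in which $\T=\{r=0\}$ and the contact form is $dz+\tfrac12r^2d\theta$. The contact structure on $\Sigma_n(\T)$ is the pullback of $\xi_{\st}$ away from the branch set. It extends over the branch set by the model
\begin{equation}\label{eq:model}
(r,\theta,z)\mapsto (r/\sqrt{n},\,n\theta,\,z),
\end{equation}
which preserves this form.

Let $F$ be the $n$-fold cyclic cover of a disk branched at $s\geq 3$ points. Lifting braids so that they fix $\partial F$ defines a homomorphism $\Psi_n:B_s\to\Mod(F)$. We write $t_c$ for the right-handed Dehn twist about $c$. A \emph{chain} is a sequence of simple closed curves in which consecutive curves meet once and all other pairs are disjoint.

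\begin{theorem}[\cite{HKP}]\label{thm:HKP}
If $\T$ is the closure of $\beta\in B_s$, then $(F,\Psi_n(\beta))$ supports $\Sigma_n(\T)$. Moreover,
\[
\Psi_n(\sigma_i)=t_{c_1}\cdots t_{c_{n-1}},
\]
where $c_1,\dots,c_{n-1}$ is a chain of nonseparating curves whose regular neighborhood is the preimage of a disk around the $i$th and $(i+1)$st branch points.
\end{theorem}

We say that a mapping class has a \emph{positive factorization} if it is a product of right-handed twists about nonseparating curves. An open book with such a monodromy supports a Stein fillable contact structure \cite{LP,AO,giroux}.

\section{Bands and double covers}\label{sec:bands}

By a \emph{Legendrian arc on $\T$} we mean an embedded Legendrian arc $a$ which meets $\T$ exactly in its endpoints, and which is radial there in the coordinates above. By \eqref{eq:model}, its preimage $\tilde a\subset\Sigma_2(\T)$ is a smooth Legendrian knot. Any smooth arc with endpoints on $\T$ is isotopic to a Legendrian arc on $\T$.

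For an arc joining adjacent strands of a closed braid, the next lemma is contained in \cite{plam06,HKP}. Our arcs do not come in braid position, so we give a local proof.

\begin{lemma}[Band moves]\label{lem:band}
Let $a$ be a Legendrian arc on a transverse link $\T\subset (S^3,\xi_{\st})$. There are transverse links $\T^{\pm}(a)\subset(S^3,\xi_{\st})$, obtained from $\T$ by oriented band moves along $a$, such that
\begin{enumerate}
\item $\slk(\T^\pm(a))=\slk(\T)\pm1$,
\item $\Sigma_2(\T^\pm(a))$ is the result of contact $(\mp1)$-surgery on $\tilde a\subset\Sigma_2(\T)$, and the core of the surgery torus is smoothly the preimage of a cocore of the band, and
\item stabilizing $a$ changes the band by one left-handed full twist.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct a convex ball around $a$ and change the tangle inside it.

\vspace{2mm}
\textsc{Step 1:} \textit{A local model.}
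\vspace{2mm}

By the Legendrian neighborhood theorem, there are coordinates near $a$ in which the contact form is $dz-y\,dx$, the arc is $[-1,1]\times\{(0,0)\}$, and $\T$ consists of the vertical lines through $(\pm1,0,0)$. The contactomorphisms $(x,y,z)\mapsto(x,Cy,Cz)$ preserve this picture. We may therefore take the chart to be as large as we like in the $y$ and $z$ directions.

Choose a function $g(x)$ with $g'<1$ which equals $(x\mp1)/2$ near $x=\pm1$, and put $\zeta=z-g(x)y$. The contact form becomes $d\zeta+\lambda$, where
\[
\lambda=(g'-1)y\,dx+g\,dy,\qquad d\lambda=dx\wedge dy.
\]
The Liouville field $Z=g\,\partial_x+(1-g')y\,\partial_y$ is radial near $(\pm1,0)$. For small $\ve>0$, it points out of the rounded rectangle $P=[-1-\ve,1+\ve]\times[-1,1]$.

Let $B=P\times[-R,R]_\zeta$ with corners rounded, where $R$ is large. The contact vector field $Z+\zeta\partial_\zeta$ is transverse to $\partial B$ and tangent to $\T$, and the dividing set is $\partial P\times\{0\}$.

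The double cover of $P$ branched at $(\pm1,0)$ is a Liouville annulus $(A,\tilde\lambda)$ with core $\tilde a$. The contactization $(A\times\R,\,d\zeta+\tilde\lambda)$ is tight. Thus the preimage $N=A\times[-R,R]$ of $B$ is a tight solid torus with convex boundary, whose two dividing curves give the contact framing of $\tilde a$. In other words, $N$ is a standard neighborhood of $\tilde a$.

\vspace{2mm}
\textsc{Step 2:} \textit{The band moves.}
\vspace{2mm}

Define $\T^\pm(a)$ by replacing the two vertical strands in $B$ with the $2$-braid $\sigma^{\pm1}$, kept vertical near $\partial B$. Since $\lambda$ is bounded on $P$ and $R$ is large, the strands can be braided slowly enough to remain positively transverse. This is an oriented band move along $a$. It adds one crossing of sign $\pm$, which gives (1).

The band has a fixed amount of twisting relative to the contact framing of $a$. A stabilization lowers that framing by one, which gives (3).

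\vspace{2mm}
\textsc{Step 3:} \textit{The covers.}
\vspace{2mm}

Let $N^\pm$ be the double cover of $B$ branched along $\sigma^{\pm1}$. It agrees with $N$ near the boundary. The half twist $\sigma^{\pm1}$ lifts to $t_{\tilde a}^{\pm1}\in\Mod(A)$. Hence $N^\pm$ is smoothly obtained from $N$ by $(\mp1)$-surgery on $\tilde a$ relative to the framing given by $A$, which is the contact framing. Its core is the preimage of a horizontal arc joining the two strands.

It remains to see that $N^\pm$ is tight. In $P\times\R$, the slow braid $\sigma^{\pm1}\sigma^{\mp1}$ is isotopic to the vertical strands through slow, hence transverse, braids. This isotopy extends to a compactly supported contact isotopy. So $N^\pm$ embeds in $A\times\R$, and is tight. Now (2) follows from the definition of contact surgery.
\end{proof}

\section{Symmetric knots and their ribbon disks}\label{sec:ribbon}

The involution $\iota(x,y,z)=(-x,-y,z)$ preserves $dz-y\,dx$. It acts on fronts by reflection across the $z$-axis.

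\begin{definition}
A Legendrian knot $\Lambda\subset\R^3$ is \emph{symmetric} if $\iota(\Lambda)=\Lambda$ and $\Lambda$ meets the $z$-axis in exactly two points, near which it is parallel to the $x$-axis.
\end{definition}

Replacing $z$ by $z-xy/2$ commutes with $\iota$ and turns the contact form into $dz+\tfrac12r^2d\theta$. After shrinking $\Lambda$ by a contact dilation, we may therefore regard $\iota$ as the deck transformation of $\Sigma_2(\U)=(S^3,\xi_{\st})$, where $\U$ is the transverse unknot with $\slk=-1$. Then $\Lambda=\tilde a$ for a Legendrian arc $a$ on $\U$. The endpoints of $a$ divide $\U$ into arcs $\U_1$ and $\U_2$, and the \emph{quotient knots} of $\Lambda$ are the smooth knot types $Q_i:=a\cup\U_i$.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $Y$ be the result of contact $(+1)$-surgery on $\Lambda$. By hypothesis or by Theorem \ref{thm:star}, it has a Stein filling $W$.

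\vspace{2mm}
\textsc{Step 1:} \textit{Construct the knots.}
\vspace{2mm}

Set $\Lk:=\U^-(a)$. By Lemma \ref{lem:band}, we have $\slk(\Lk)=-2$ and $\Sigma_2(\Lk)=Y$. The band move splits $\U$ into two components $\Lk_1$ and $\Lk_2$, whose knot types are $Q_1$ and $Q_2$.

Let $b_0$ be a Legendrian arc on $\Lk$ which is smoothly a cocore of this band. It joins $\Lk_1$ to $\Lk_2$. Let $b_k$ be a $k$-fold stabilization of $b_0$, and define
\[
\T_k:=\Lk^+(b_k).
\]
This is a knot, and $\slk(\T_k)=-1$.

\vspace{2mm}
\textsc{Step 2:} \textit{Fill the double covers.}
\vspace{2mm}

By Lemma \ref{lem:band}, $\Sigma_2(\T_k)$ is obtained from $Y$ by contact $(-1)$-surgery on $\tilde b_k$. It is therefore filled by the Stein domain $W_k$ obtained by attaching a $2$-handle to $W$ along $\tilde b_k$.

Compare this with attaching a Stein handle to $W$ along a Legendrian pushoff $\Lambda'$ of $\Lambda$. That handle undoes the $(+1)$-surgery, so the result is a Stein filling of $(S^3,\xi_{\st})$, which is diffeomorphic to $B^4$. Both $\Lambda'$ and $\tilde b_k$ are smoothly isotopic in $Y$ to the core of the surgery torus. Since the framing of a handle does not affect the homotopy type, $W_k$ is homotopy equivalent to $B^4$. This proves (1).

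\vspace{2mm}
\textsc{Step 3:} \textit{Obstruct sliceness.}
\vspace{2mm}

Let $\ell=\mathrm{lk}(\Lk_1,\Lk_2)$. By \eqref{eq:sl-link} and Theorem \ref{thm:tau},
\[
-2=\slk(\Lk)\leq(2\tau(Q_1)-1)+(2\tau(Q_2)-1)+2\ell.
\]
Under the hypothesis of (2), it follows that $\ell>0$.

By Lemma \ref{lem:band}(3), the band defining $\T_k$ has one more left-handed full twist than the band defining $\T_{k-1}$. The edges of the band are oppositely oriented, so this twist consists of two positive crossings. Changing one of them gives $\T_{k-1}$, and resolving it gives $\Lk$. The skein relation for the Conway polynomial yields
\begin{equation}\label{eq:skein}
\nabla_{\T_k}(z)=\nabla_{\T_0}(z)+k\,z\nabla_{\Lk}(z),\qquad z\nabla_{\Lk}(z)=\ell z^2+O(z^4).
\end{equation}
In particular, these polynomials are distinct.

The symmetrized Alexander polynomial is $\Delta(t)=\nabla(z)$ with $z^2=t-2+t^{-1}$. For $t$ on the unit circle, close to but different from $1$, the number $z^2$ is small and negative. Hence $z\nabla_\Lk(z)<0$. Fixing such a $t$, we see from \eqref{eq:skein} that $\Delta_{\T_k}(t)<0$ for large $k$. By Fox and Milnor \cite{FoxMilnor}, a slice knot has $\Delta(t)=f(t)f(t^{-1})=|f(t)|^2\geq0$ on the unit circle. This proves (2).
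\end{proof}

To apply the theorem we need an example. We verify the filling hypothesis with the following lemma, which is the surgery argument of \cite[\S5]{BZ} adapted to a Legendrian knot and a single band.

\begin{lemma}\label{lem:ribbon}
Let $\Lambda\subset(S^3,\xi_{\st})$ have $\tb(\Lambda)=-1$ and bound a ribbon disk $D$ made from two disjoint disks and one band. Suppose that a meridian of the band is isotopic in $S^3-\Lambda$ to a Legendrian unknot $\eta$ with $\tb(\eta)=-1$. Then contact $(+1)$-surgery on $\Lambda$ is Stein fillable.
\end{lemma}

\begin{proof}
Contact $(+1)$-surgery on $\eta$ is smooth $0$-surgery and produces $(S^1\times S^2,\xi_{\st})$. We claim that $\Lambda$ is unknotted there. At each ribbon singularity, remove from the pierced sheet a small disk containing the singular arc. Each resulting boundary circle is a meridian of the band. Join these circles to parallel $0$-framed copies of $\eta$ by nested tubes along the band, and cap them off with disjoint meridian disks of the surgery torus. The result is an embedded disk. It agrees with $D$ near $\Lambda$, so it induces the Seifert framing.

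Thus $\Lambda$ is the standard $\tb=-1$ unknot in $(S^1\times S^2,\xi_{\st})$. Contact $(+1)$-surgery on $\eta\cup\Lambda$ therefore gives the boundary of the Stein domain $\natural^2(S^1\times B^3)$. Attaching a Stein handle along a pushoff of $\eta$ undoes the surgery on $\eta$ and gives the desired filling.
\end{proof}

Let $\Lambda_0$ be the Legendrian knot in Figure \ref{fig:front}. Its front is the plat closure of
\begin{equation}\label{eq:word}
(\sigma_2\sigma_4)\,\sigma_3^2\,(\sigma_2\sigma_4)\,\sigma_3^2\,(\sigma_2\sigma_4),
\end{equation}
where the six positions are numbered from the top, and the cusps at either end pair them as $(12)(34)(56)$. It represents $m(9_{46})$, although we will not use this.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.1,yscale=0.5,thick]
\foreach \x in {-3.5,-0.5,2.5}{
  \foreach \a/\b in {2/3,3/2,4/5,5/4}
    \draw (\x,-\a) to[out=0,in=180] (\x+1,-\b);}
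\foreach \x in {-2.5,-1.5,0.5,1.5}{
  \foreach \a/\b in {2/2,3/4,4/3,5/5}
    \draw (\x,-\a) to[out=0,in=180] (\x+1,-\b);}
\draw (-3.5,-1)--(3.5,-1);
\draw (-3.5,-6)--(3.5,-6);
\foreach \a in {1,3,5}{
  \draw (-3.5,-\a) to[out=180,in=0] (-4.4,-\a-0.5) to[out=0,in=180] (-3.5,-\a-1);
  \draw (3.5,-\a) to[out=0,in=180] (4.4,-\a-0.5) to[out=180,in=0] (3.5,-\a-1);}
\draw[dashed,thin] (0,0)--(0,-7);
\draw[dotted,red] (-2.3,-1)--(-2.3,-2);
\end{tikzpicture}
\caption{The symmetric Legendrian $\Lambda_0$. The dashed line is the axis of $\iota$, and the dotted segment is the cocore of a ribbon band.}
\label{fig:front}
\end{figure}

\begin{proposition}\label{prop:example}
The knot $\Lambda_0$ is symmetric with $\tb(\Lambda_0)=-1$. Moreover,
\begin{enumerate}
\item contact $(+1)$-surgery on $\Lambda_0$ is Stein fillable, and
\item its quotient knots satisfy $\tau(Q_1)+\tau(Q_2)<0$.
\end{enumerate}
\end{proposition}

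\begin{proof}
The front is invariant under reflection. At the two crossings on the axis the strands have nonzero slope, so $\Lambda_0$ meets the axis only on its top and bottom strands. The six crossings $\sigma_2,\sigma_4$ are positive, the four crossings $\sigma_3$ are negative, and there are three right cusps. Hence $\tb(\Lambda_0)=6-4-3=-1$.

For (1), perform the oriented band move along the dotted segment. It replaces the top two strands, just after the first $\sigma_2$, by a right cusp followed by a left cusp. A Reidemeister I move then removes the first $\sigma_2$, leaving the plat closure of
\[
(\sigma_4\sigma_3^2\sigma_4)(\sigma_2\sigma_3^2\sigma_2)\,\sigma_4.
\]
In each parenthesized factor, one strand crosses both branches of the left cusp $(34)$ and then crosses back. Two Reidemeister II moves remove each factor in turn. What remains is the plat closure of $\sigma_4$, a $2$-component unlink. So $\Lambda_0$ bounds a ribbon disk with one band, whose cocore is the dotted segment.

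Push the two parallel strands close together near that segment. A standard Legendrian meridian of one strand, which has $\tb=-1$, then encircles both. It is a meridian of the band, and Lemma \ref{lem:ribbon} applies.

For (2), we describe the arc $a$. The quotient by $\iota$ is the half-space $\{x\leq0\}$ with $(0,y,z)$ glued to $(0,-y,z)$. We can realize this gluing by joining such pairs of points with horizontal semicircles in $\{x\geq0\}$. Thus $a$ is the left half of $\Lambda_0$ together with two hooks around the axis, one joining positions $2$ and $3$ and the other joining positions $4$ and $5$.

Orient $a$ from its top endpoint to its bottom endpoint. Label the strands in the left half by their positions at the left cusps. Then $a$ traverses strands $1,\dots,6$ in order, running leftward on the odd ones and rightward on the even ones. The crossing $\sigma_2$ involves strands $2$ and $3$, the crossing $\sigma_4$ involves strands $4$ and $5$, and both crossings $\sigma_3$ involve strands $2$ and $5$. All four are therefore negative.

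Closing $a$ by the unbounded part of the axis adds no crossings. The resulting diagram has four negative crossings and three Seifert circles, so this quotient knot has $\tau=-1$ by Theorem \ref{thm:tau}.

To obtain the other quotient knot, close $a$ by the bounded part of the axis, traversed upward. At each hook, $a$ passes rightward under the axis and returns leftward over it. These four additional crossings are also negative, so this knot has $\tau\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contractible}]
By Proposition \ref{prop:example}, both parts of Theorem \ref{thm:criterion} apply to $\Lambda_0$. For large $k$, the knots $\T_k$ are distinct and not slice. Since $\slk(\T_k)=-1$, they are not quasipositive.
\end{proof}

\section{Covers of every degree}\label{sec:all}

Fix $n\geq2$, and let $F$ be the $n$-fold cyclic cover of the disk branched at ten points. For $f,g\in\Mod(F)$, write $f\geq g$ if $fg^{-1}$ has a positive factorization, possibly empty. The positively factorizable classes form a conjugation-invariant monoid. Hence $\geq$ is transitive and invariant under left and right multiplication, and inequalities can be multiplied.

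Let $S\subset F$ be the preimage of a disk around the first five branch points. We regard mapping classes of $S$ as elements of $\Mod(F)$ by extending them by the identity. Put $h:=\Psi_n(H)$. Then $h\geq1$ by Theorem \ref{thm:HKP}. Also $h(S)$ is disjoint from $S$, because $H$ carries the disk around the first five points to the disk around the last five.

The first lemma gives a bound which does not depend on $n$.

\begin{lemma}[Displacement]\label{lem:displace}
For all $u,v\in\Mod(S)$, we have $h^3\geq uvu^{-1}v^{-1}$.
\end{lemma}

\begin{proof}
For $w\in\Mod(S)$, set $w':=hwh^{-1}$. This class is supported in $h(S)$, so it commutes with $\Mod(S)$. Define $E(w):=w(w')^{-1}$. Then
\[
E(w)^{-1}h=w^{-1}w'h=w^{-1}hw\geq1,
\]
so $h\geq E(w)$. Multiplying three such inequalities gives
\[
h^3\ \geq\ E(u)\,E(v)\,E(u^{-1}v^{-1})\ =\ (uvu^{-1}v^{-1})\,(u^{-1}v^{-1}vu)'\ =\ uvu^{-1}v^{-1}.\qedhere
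\]
\end{proof}

The second lemma uses the mapping class of \cite{DKP,BMVHM}, with a chain of arbitrary odd length in place of a chain of length three. Writing a balanced product of commuting twists as a commutator is a standard device; see \cite{KO}.

\begin{lemma}\label{lem:commutator}
For every $M\geq0$ there are $u,v\in\Mod(S)$ with $uvu^{-1}v^{-1}\geq\Psi_n(\sigma_1)^M$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:HKP}, $\Psi_n(\sigma_1)=t_{c_1}\cdots t_{c_{n-1}}$ for a chain in $S$. The complement in $S$ of a neighborhood of this chain covers an annulus containing three fully ramified branch points, so it is connected.

Let $r$ be the least odd integer with $r\geq\max(3,n-1)$. The genus of $S$ is $2n-2$ if $5\nmid n$, and $2n-4$ if $5\mid n$. In either case it is at least $(r+1)/2$. By the change of coordinates principle \cite[\S1.3]{FM}, our chain extends to a chain $c_1,\dots,c_{r+1}$ in $S$.

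Let $d$ and $e$ be the boundary curves of a regular neighborhood $X$ of $c_1\cup\dots\cup c_r$. Put $\delta:=t_{c_1}\cdots t_{c_r}$. The chain relation \cite[\S4.4]{FM} says that $\delta^{r+1}=t_dt_e$. Consider
\[
T:=t_dt_e\,t_{c_1}^{-1}t_{c_3}^{-1}.
\]
Since $\delta\geq t_{c_1}t_{c_3}$, we have
\begin{equation}\label{eq:T}
T\ \geq\ \delta^{r}\ \geq\ \delta\ \geq\ \Psi_n(\sigma_1).
\end{equation}

The curves $c_1$ and $c_3$ are nonseparating in $X$, since each meets $c_2$ once. The complement $S-X$ is connected, since $c_{r+1}$ runs through it from $d$ to $e$. Hence both $S-(c_1\cup e)$ and $S-(d\cup c_3)$ are connected. By change of coordinates, there is a $v\in\Mod(S)$ with $v(c_1)=d$ and $v(e)=c_3$.

Set $u:=(t_et_{c_1}^{-1})^M$. The curves $c_1,c_3,d,e$ are disjoint, so
\begin{equation}\label{eq:comm}
u\cdot vu^{-1}v^{-1}=(t_et_{c_1}^{-1})^M(t_dt_{c_3}^{-1})^M=T^M.
\end{equation}
The lemma follows from \eqref{eq:T} and \eqref{eq:comm}.
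\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
For odd $M$, the braid $\sigma_1^{-M}\sigma_2\sigma_3\sigma_4$ permutes the first five strands cyclically. Since $H^3$ exchanges the two bundles, $\beta_M$ induces a $10$-cycle and $\mathcal K_M$ is a knot.

Lemmas \ref{lem:displace} and \ref{lem:commutator} give $h^3\geq\Psi_n(\sigma_1)^M$. Therefore
\[
\Psi_n(\beta_M)=\big(h^3\,\Psi_n(\sigma_1)^{-M}\big)\,\Psi_n(\sigma_2\sigma_3\sigma_4)\geq1
\]
for every $n\geq2$, and $\Sigma_n(\mathcal K_M)$ is Stein fillable.

The exponent sum of $\beta_M$ is $78-M$. The mirror braid thus closes to a transverse knot with $\slk=M-88$. Theorem \ref{thm:tau} gives $M-88\leq-2\tau(\mathcal K_M)-1$, so
\[
\tau(\mathcal K_M)\leq\tfrac12(87-M)<0.
\]
Quasipositive knots have $\tau\geq0$, so none of them is concordant to $\mathcal K_M$.
\end{proof}

\begin{remark}\label{rem:five}
For $n=2$ alone, five strands suffice, by the conjugation argument of \cite{DKP,BMVHM}. In this case $S$ has genus two, and its boundary twist is $t_\partial=\Psi_2((\sigma_1\sigma_2\sigma_3\sigma_4)^{10})$. Every element of $\Mod(S)$ is bounded above by a power of this central element. Choose $j$ and $j'$ so that $\phi:=t_\partial^{\,j}v$ satisfies $t_\partial^{\,j'}\geq\phi\geq1$. Applying \eqref{eq:comm} with exponent $-M$ shows that $T^{-M}\phi$ is conjugate to $\phi$. Hence $t_\partial^{\,j'}\geq\phi\geq T^M\geq\Psi_2(\sigma_1)^M$ for all $M\geq 0$.
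\end{remark}

\begin{remark}
The negativity of $\slk$ and $\tau$ in Theorem \ref{thm:all} is not essential. Taking the connected sum with a large positive torus knot makes both invariants positive and preserves the positive factorizations. The resulting knot type is still not quasipositive, because every summand of a quasipositive knot is quasipositive \cite{orevkov}.
\end{remark}

The two main theorems are complementary. Theorem \ref{thm:contractible} controls the filling, but treats only $n=2$ and obstructs quasipositivity only for the given transverse representative. Theorem \ref{thm:all} has neither restriction, but says nothing about the size of the fillings. We do not know whether the two kinds of example can be combined.

\begin{question}
Suppose that $\slk(\T)=-1$ and that $\Sigma_n(\T)$ bounds a Stein rational homology ball for every prime power $n$. Is the transverse knot $\T$ quasipositive?
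\end{question}

\end{document}
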